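\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remarks*}{Remarks}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\pt}{\partial}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ov}{\overline}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{Id}}

\begin{document}

\title[A short proof of universal blow-up for CS-DNLS]{A short proof of universal blow-up for \\ the Calogero--Sutherland derivative NLS on $\T$}
\author{Claude}
\date{Autonomous unpublished manuscript}

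\begin{abstract}
Chen and Lenzmann proved that a finite-gap solution of the focusing Calogero--Sutherland derivative NLS on the torus can blow up in only one way. Finitely many bubbles of unit mass concentrate at distinct points over a smooth nonzero remainder, and the $H^s$-norm grows like $(T-t)^{-2s\nu}$ for an integer $\nu\geq1$. We give a shorter and more elementary proof of the full theorem. The Lax operator serves only to write the solution as a quotient of polynomials whose denominator has simple zeros on the unit circle. The cancellation of triple poles in the equation then shows that each bubble has inner product exactly one with the solution. The profiles, the quantized rates and the loss of mass all follow from this identity. We also recover the existence of blow-up from a closed formula that can be checked by hand.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

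\section{Introduction and main results}

\subsection{Setup and background}
This note concerns the {\em focusing Calogero--Sutherland derivative NLS}
\begin{equation*} \tag{CS} \label{eq:CS}
\boxed{i \pt_t u = D^2 u - 2u\, D \Pi(|u|^2), \qquad x \in \T=\R/2\pi\Z,}
\end{equation*}
where $D=-i\pt_x$ and $\Pi$ removes the negative Fourier modes. We work in the Hardy space $L^2_+(\T)=\Pi L^2(\T)$ and write $H^\infty_+(\T)$ for its smooth elements. Our normalizations are
$$
\langle f,g\rangle=\sum_{n\geq0}\widehat f(n)\ov{\widehat g(n)}=\frac1{2\pi}\int_\T f\ov g\,dx,
\qquad
\|f\|_{H^s}^2=\sum_{n\geq0}(1+n^2)^s|\widehat f(n)|^2 .
$$
Setting $z=\eu^{ix}$, we view $f\in L^2_+(\T)$ as the holomorphic function $\sum_{n\geq0}\widehat f(n)z^n$ on the unit disk $\D$, so that $D=z\pt_z$.

The equation goes back to Abanov, Bettelheim and Wiegmann \cite{ABW}. Its rigorous theory on $\T$ is due to Badreddine \cite{Ba-24,Ba-25}. It includes global existence for $\|u_0\|_{L^2}<1$, a classification of the finite-gap potentials, and an explicit solution formula modeled on G\'erard's formula for the Benjamin--Ono equation \cite{Ge}.

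\subsubsection*{Earlier work on blow-up}
On the real line, where the analysis began with G\'erard and Lenzmann \cite{GL}, blow-up solutions were constructed in \cite{KKK,JK} and classified in \cite{KK,JKKK}. On the torus, two papers are close to ours.
\begin{itemize}
\item Chen and Lenzmann \cite{CL} found the first blow-up solutions and described all blow-up from finite-gap data. Theorems \ref{thm:universal} and \ref{thm:blowup} below are theirs.
\item G\'erard and Pushnitski \cite{GP} recast the operator-theoretic part of \cite{CL} through the Wold decomposition and an abstract dimension estimate. For all smooth data in $L^2_+(\T)$, they show that the lost mass is an integer and is smaller than the total mass. For the decomposition into bubbles they refer to \cite{CL}.
\end{itemize}
We know of no proof of the decomposition and the rates other than the one in \cite{CL}. Our aim is to give a simpler one.

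\subsection{Finite-gap potentials}
The Lax operator of $u_0\in H^\infty_+(\T)$ is
$$
Lf=Df-u_0\Pi(\ov u_0f).
$$
As a bounded symmetric perturbation of $D$, it is self-adjoint on $H^1(\T)\cap L^2_+(\T)$ and has an orthonormal eigenbasis $(f_n)_{n\geq0}$ with eigenvalues $\lambda_0\leq\lambda_1\leq\ldots\to+\infty$. As in \cite{Ba-25,CL}, we call $u_0$ a {\em finite-gap potential} if $\lambda_n=\lambda_{n-1}+1$ for all large $n$.

\subsection{Universality of blow-up}
A solution {\em blows up at time} $T<\infty$ if $[0,T)$ is its maximal forward interval of existence in $H^\infty_+(\T)$. The main theorem of \cite{CL} reads as follows.

\begin{theorem}[Universal blow-up dynamics] \label{thm:universal}
Let $u$ be a solution of \eqref{eq:CS} that starts from a finite-gap potential $u_0$ and blows up at time $0<T<\infty$. Then there are an integer $M$ with $1\leq M<\|u_0\|_{L^2}^2$, a function $u_*\in H^\infty_+(\T)$, and analytic functions $\beta_j,\omega_j$, $1\leq j\leq M$, on an interval $(T-\eps_0,T+\eps_0)$ such that
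$$
u(t,z)-\sum_{j=1}^M\frac{\beta_j(t)}{1-\omega_j(t)z}\to u_*(z)\quad\mbox{in $H^\infty_+(\T)$ as $t\nearrow T$}.
$$
For certain integers $\nu_j\geq1$ and constants $c_j>0$,
\begin{equation}\label{eq:expansions}
\begin{aligned}
|\beta_j(t)|^2&=1-|\omega_j(t)|^2+\OO(|T-t|^{2\nu_j+1}),\\
1-|\omega_j(t)|^2&=c_j(T-t)^{2\nu_j}+\OO(|T-t|^{2\nu_j+1}).
\end{aligned}
\end{equation}
In addition:
\begin{enumerate}
\item[(i)] \textbf{Quantized rate and mass:} Put $\nu=\max_j\nu_j$. For every $s>0$, the quantity $(T-t)^{2s\nu}\|u(t)\|_{H^s}$ has a finite positive limit as $t\nearrow T$. Also, $\|u_*\|_{L^2}^2=\|u_0\|_{L^2}^2-M$.
\item[(ii)] \textbf{No bubble tower:} The points $\omega_1(T),\ldots,\omega_M(T)$ lie on $\pt\D$ and are pairwise distinct.
\item[(iii)] \textbf{Nonzero remainder:} $u_*\neq0$.
\end{enumerate}
\end{theorem}

\begin{remarks*}
1) The proof gives the smaller error $\OO(|T-t|^{3\nu_j})$ in the first line of \eqref{eq:expansions}. The limit in (i) is computed in \eqref{eq:limit}.

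2) The finite-gap assumption enters only through condition \eqref{eq:R} below.
\end{remarks*}

\subsection{Existence of blow-up}
We also reprove the basic existence theorem of \cite{CL}.

\begin{theorem}[Single-bubble blow-up] \label{thm:blowup}
Let $\phi\in\R$, $m\in\Z_{\geq0}$ and $0<|p|<1$. The solution of \eqref{eq:CS} with initial datum
\begin{equation}\label{eq:datum}
u_0(z)=\eu^{i\phi}\sqrt{\frac{1-|p|^2}{1+|p|^2}}\;z^m\,\frac{z-p}{1-\bar pz}\left(1-\frac2{1-\bar pz}\right)
\end{equation}
blows up at $T=\frac{\pi(1-|p|^2)}{4|p|}$. It satisfies all conclusions of Theorem \ref{thm:universal} with $M=\nu=1$.
\end{theorem}

\begin{remark*}
In \cite{CL}, solutions with $k$ bubbles are derived from these by the symmetry $u\mapsto\sqrt k\,u(k^2t,z^k)$, and nearby non-resonant data are shown to give global solutions. We do not revisit these two complements.
\end{remark*}

\subsection{Strategy of the proofs and main simplifications}
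We first show that
\begin{equation*} \tag{R} \label{eq:R}
\boxed{\begin{array}{l}
u(t,z)=P(t,z)/Q(t,z)\ \mbox{for $0\leq t<T$, where $P$ and $Q$ are polynomials}\\
\mbox{in $z$ with coefficients entire in $t$, and $Q(T,\cdot)$ has no zero in $\D$}\\
\mbox{and no multiple zero on $\pt\D$.}
\end{array}}
\end{equation*}
After this, the Lax operator is never used again. Partial fractions split $u$ into bubbles $v_j=\beta_j/(1-\omega_jz)$ and a regular part. At $z=1/\omega_j$, the two terms on the right of \eqref{eq:CS} have triple poles and the left side does not. Their cancellation says that
\begin{equation}\label{eq:key}
\boxed{\langle v_j(t),u(t)\rangle=1.}
\end{equation}
Summing \eqref{eq:key} over $j$ gives the loss of exactly $M$ units of mass. Writing it out for one $j$ gives $1-|\omega_j|^2=|\beta_j|^2(1+\OO(|\beta_j|))$. Hence $\nu_j$ is just the order to which the analytic function $\beta_j$ vanishes at $T$.

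This replaces most of the apparatus of \cite{CL}. We need no spectral blow-up criterion, and therefore no stability principle, no higher conservation laws and no compactness argument. We do not use the classification of finite-gap potentials, model spaces, perturbation of eigenvectors and Riesz projections, or the continuation of the polylogarithm. Nor do we use the Wold decomposition or the dimension estimate of \cite{GP}. The only quoted result is Proposition \ref{prop:lwp}, which is the starting point of both papers. For Theorem \ref{thm:blowup}, two trigonometric identities take the place of the spectral computations in \cite{CL}.

Several ideas are borrowed. The finite-dimensional reduction, the virial identity that excludes multiple zeros, the use of analyticity in time, and the use of the lowest Fourier mode for (iii) come from \cite{CL}. We prove each in the form needed here. Identity \eqref{eq:key} is a form of the familiar constraint on residues in a pole ansatz; see \cite[Section~6]{GL}, \cite[Section~4]{Ma}, and the finite-gap constraints in \cite{Ba-25}. Our contribution is the observation that this constraint controls the blow-up asymptotics.

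\section{Explicit formula and finite-gap potentials}

Let $Sf=zf$ be the shift on $L^2_+(\T)$. Its adjoint is $S^*f=(f-f(0))/z$. We quote the local theory and the explicit formula from \cite[Sections~1 and~2]{Ba-24}.

\begin{proposition}[Badreddine] \label{prop:lwp}
Each $u_0\in H^\infty_+(\T)$ generates a unique maximal solution $u\in C(I;H^\infty_+(\T))$ of \eqref{eq:CS}, defined on an open interval $I\ni0$. Its $L^2$-norm is constant, and
\begin{equation*}\tag{EF}\label{eq:EF}
u(t,z)=\big\langle(\id-z\,\eu^{-it(2L+1)}S^*)^{-1}u_0,1\big\rangle\quad\mbox{for $t\in I$, $z\in\D$}.
\end{equation*}
\end{proposition}

Since $D(zf)=z(D+1)f$ and $\Pi(\ov u_0zf)=z\Pi(\ov u_0f)+\langle zf,u_0\rangle$, we have on the domain of $L$ the commutation rule of \cite{Ba-24} and its adjoint:
\begin{align}
LSf&=S(L+1)f-\langle Sf,u_0\rangle u_0,\label{eq:comm}\\
S^*Lf&=(L+1)S^*f-\langle f,u_0\rangle S^*u_0.\label{eq:comm2}
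\end{align}

\subsection{An invariant subspace}
The next lemma is known \cite{Ba-25,CL}. We derive it directly from the definition, by the closed-gap argument of \cite{GK,Ba-25}.

\begin{lemma}\label{lem:W}
If $u_0$ is a finite-gap potential and $N$ is large, then $W=\mathrm{span}\{f_0,\ldots,f_N\}$ contains $u_0$ and is invariant under $L$ and $S^*$.
\end{lemma}

\begin{proof}
Choose $N$ so that, for all $n>N$, the eigenvalues $\lambda_{n-1}$ and $\lambda_n=\lambda_{n-1}+1$ are simple and positive. For such $n$, \eqref{eq:comm} gives
$$
(L-\lambda_n)Sf_{n-1}=-\langle Sf_{n-1},u_0\rangle u_0.
$$
If $\langle Sf_{n-1},u_0\rangle\neq0$, then $u_0$ lies in the range of $L-\lambda_n$. If $\langle Sf_{n-1},u_0\rangle=0$, then $f_n$ is a multiple of $Sf_{n-1}$. In both cases $f_n\perp u_0$. Thus $u_0\in W$.

Now \eqref{eq:comm2} gives $(L-\lambda_{n-1})S^*f_n=0$, so $S^*f_n\in\C f_{n-1}$. Since $L1\in\C u_0$, we also have $\lambda_n\langle f_n,1\rangle=\langle f_n,L1\rangle=0$. Hence $f_n=SS^*f_n$ is a nonzero multiple of $Sf_{n-1}$. So $S$ preserves $W^\perp$, and $S^*$ preserves $W$. Invariance under $L$ is clear.
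\end{proof}

\subsection{Reduction to a quotient of polynomials}

\begin{proposition}\label{prop:R}
If $u\in C([0,T);H^\infty_+(\T))$ solves \eqref{eq:CS}, $T<\infty$, and $u_0$ is a finite-gap potential, then \eqref{eq:R} holds.
\end{proposition}

\begin{proof}
The operator $A_t=\eu^{-it(2L+1)}S^*|_W$ on the finite-dimensional space $W$ is entire in $t$, and it is a contraction for real $t$. By \eqref{eq:EF} and Cramer's rule, $u=P/Q$ with
$$
P(t,z)=\langle\mathrm{adj}(\id-zA_t)u_0,1\rangle,\qquad Q(t,z)=\det(\id-zA_t).
$$
Since $A:=A_T$ is a contraction, $Q(T,\cdot)$ has no zero in $\D$. We must show that any eigenvalue $\omega\in\pt\D$ of $A$ is algebraically simple.

Let $f\in E:=\ker(A-\omega)$. Then $\|A^*f-\ov\omega f\|_{L^2}^2=\|A^*f\|_{L^2}^2-\|f\|_{L^2}^2\leq0$, so $A^*f=\ov\omega f$. Hence $A$ preserves the orthogonal complement of $E$ in $W$, and the algebraic multiplicity of $\omega$ equals $\dim E$. Applying $\eu^{-iT(2L+1)}$ to \eqref{eq:comm2} gives
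$$
ALf-LAf=Af-\langle f,u_0\rangle Au_0.
$$
Take the inner product with $f$. The left side vanishes, and we are left with the virial identity $\|f\|_{L^2}^2=|\langle f,u_0\rangle|^2$ of \cite{CL}. So the linear form $\langle\cdot,u_0\rangle$ is injective on $E$, and $\dim E=1$.
\end{proof}

\section{Universal blow-up dynamics}

In this section, $u\in C([0,T);H^\infty_+(\T))$ is any solution of \eqref{eq:CS} that satisfies \eqref{eq:R}. We decrease $\eps_0\in(0,T)$ as needed.

\subsection{Partial fractions}
By the implicit function theorem, each zero of $Q(T,\cdot)$ on $\pt\D$ continues to a simple zero $1/\omega_j(t)$ of $Q(t,\cdot)$ that is holomorphic in the complex disk $|t-T|<\eps_0$. The principal part of $P/Q$ at this zero is
\begin{equation}\label{eq:bubble}
v_j(t,z)=\frac{\beta_j(t)}{1-\omega_j(t)z},\qquad\beta_j(t)=-\omega_j(t)\,\frac{P}{\pt_zQ}\big(t,1/\omega_j(t)\big),
\end{equation}
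and $\beta_j$ is holomorphic as well. We discard the indices with $\beta_j\equiv0$ and number the others $1,\ldots,M$, where $M=0$ is allowed. By construction, $\omega_1(T),\ldots,\omega_M(T)$ are distinct points of $\pt\D$.

On $J:=(T-\eps_0,T)$ we may assume that $\beta_j(t)\neq0$. Then $|\omega_j(t)|<1$ on $J$, because $u(t)$ is bounded on $\D$.

\begin{lemma}\label{lem:fractions}
There are $R>1$ and a bounded holomorphic function $w$ on $\{|t-T|<\eps_0\}\times\{|z|<R\}$ such that
\begin{equation}\label{eq:decomp}
u(t)=v_1(t)+\ldots+v_M(t)+w(t)\quad\mbox{for $t\in J$}.
\end{equation}
In particular, $w(t)\to u_*:=w(T)$ in $H^\infty_+(\T)$ as $t\to T$.
\end{lemma}

\begin{proof}
Choose $R_1>R>1$ so that $Q(T,\cdot)$ has no zero in $1<|z|\leq R_1$. For $t$ near $T$, Rouch\'e's theorem shows that the branches above account for all zeros of $Q(t,\cdot)$ in $|z|\leq R_1$. The residue theorem gives \eqref{eq:decomp} with
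$$
w(t,z)=\frac1{2\pi i}\oint_{|\zeta|=R_1}\frac{P(t,\zeta)}{Q(t,\zeta)}\,\frac{d\zeta}{\zeta-z},
$$
which is holomorphic and bounded on the stated set. All its $z$-derivatives are continuous near $\{T\}\times\pt\D$, and this gives the convergence.
\end{proof}

From now on we also assume that $1/R<|\omega_j(t)|<R$ for $|t-T|<\eps_0$.

\subsection{Cancellation of the triple poles}
Expanding the geometric series, we see that
\begin{equation}\label{eq:kernel}
\langle v_j,f\rangle=\beta_j\ov{f(\ov\omega_j)}\quad\mbox{for $f\in L^2_+(\T)$ and $t\in J$}.
\end{equation}

\begin{lemma}[Key identity]\label{lem:key}
For $t\in J$ and $1\leq j\leq M$, we have $\langle v_j(t),u(t)\rangle=1$.
\end{lemma}

\begin{proof}
Fix $t\in J$ and put $\gamma_j=\langle v_j,u\rangle$. By \eqref{eq:decomp} and Cauchy's estimate, $\widehat u(n)=\sum_j\beta_j\omega_j^n+\OO(R^{-n})$. Hence, for $n\geq0$,
$$
\widehat{|u|^2}(n)=\sum_{k\geq0}\widehat u(n+k)\ov{\widehat u(k)}=\sum_{j=1}^M\gamma_j\omega_j^n+\OO(R^{-n}).
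$$
So $\Pi(|u|^2)-\sum_j\gamma_j/(1-\omega_jz)$ is holomorphic in $|z|<R$. Every term of \eqref{eq:CS} therefore extends meromorphically to this disk, and the equation remains true there.

Let $X=(1-\omega_jz)^{-1}$, so that $DX=X^2-X$. As $z\to1/\omega_j$,
$$
\pt_tu=\OO(|X|^2),\quad D^2u=2\beta_jX^3+\OO(|X|^2),\quad u\,D\Pi(|u|^2)=\beta_j\gamma_jX^3+\OO(|X|^2).
$$
Thus \eqref{eq:CS} forces $\beta_j=\beta_j\gamma_j$. Since $\beta_j\neq0$, we get $\gamma_j=1$.
\end{proof}

\subsection{Asymptotics at the blow-up time}

\begin{proposition}\label{prop:main}
If $M\geq1$, then $u$ satisfies all conclusions of Theorem \ref{thm:universal}, and $\nu_j$ is the order of the zero of $\beta_j$ at $T$.
\end{proposition}

\begin{proof}
The decomposition and (ii) are already established. Four steps remain.

\medskip
\textbf{Step 1} (The expansions). By Lemma \ref{lem:key}, \eqref{eq:decomp} and \eqref{eq:kernel},
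$$
1=\frac{|\beta_j|^2}{1-|\omega_j|^2}+\beta_j\ov h_j\quad\mbox{on $J$},\qquad h_j(t):=w(t,\ov\omega_j)+\sum_{k\neq j}\frac{\beta_k}{1-\omega_k\ov\omega_j}.
$$
By (ii), $h_j$ is real analytic in a neighborhood of $T$. Therefore
\begin{equation}\label{eq:balance}
\boxed{|\beta_j|^2=(1-|\omega_j|^2)(1-\beta_j\ov h_j)}
\end{equation}
holds on $J$ and, by analyticity, for all real $t$ near $T$. At $t=T$ it gives $\beta_j(T)=0$. If $\nu_j\geq1$ is the order of this zero, then
$$
|\beta_j|^2=c_j(T-t)^{2\nu_j}+\OO(|T-t|^{2\nu_j+1})\quad\mbox{with $c_j>0$}.
$$
Now \eqref{eq:balance} yields $1-|\omega_j|^2=|\beta_j|^2+\OO(|T-t|^{3\nu_j})$. This proves \eqref{eq:expansions}.

\medskip
\textbf{Step 2} (The mass). Take the inner product of \eqref{eq:decomp} with $u(t)$. By conservation of mass, Lemma \ref{lem:key} and \eqref{eq:kernel},
$$
\|u_0\|_{L^2}^2=M+\langle w,u\rangle=M+\|w\|_{L^2}^2+\sum_{j=1}^M\ov\beta_j\,w(t,\ov\omega_j).
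$$
Letting $t\nearrow T$, we obtain $\|u_0\|_{L^2}^2=M+\|u_*\|_{L^2}^2$.

\medskip
\textbf{Step 3} (The remainder). The function $V=D\Pi(|u|^2)$ has only strictly positive frequencies. So \eqref{eq:CS} is triangular in Fourier space:
$$
i\pt_t\widehat u(t,n)=n^2\widehat u(t,n)-2\sum_{0\leq k<n}\widehat V(t,n-k)\,\widehat u(t,k).
$$
Let $m$ be the least index with $\widehat u_0(m)\neq0$. By induction on $n$, we have $\widehat u(t,n)=\eu^{-in^2t}\widehat u_0(n)$ for $n\leq m$. Since $\widehat v_j(t,m)=\beta_j\omega_j^m\to0$, it follows that $|\widehat u_*(m)|=|\widehat u_0(m)|\neq0$. This proves (iii), and Step~2 then gives $M<\|u_0\|_{L^2}^2$.

\medskip
\textbf{Step 4} (The Sobolev norms). Fix $s>0$ and let $\Phi(q)=\sum_{n\geq0}(1+n^2)^sq^n$ for $q\in\D$. Then $\langle v_j,v_k\rangle_{H^s}=\beta_j\ov\beta_k\Phi(\omega_j\ov\omega_k)$. Comparing with a Riemann sum for $\int_0^\infty\xi^{2s}\eu^{-\xi}d\xi$, we find that $(1-q)^{2s+1}\Phi(q)\to\Gamma(2s+1)$ as $q\nearrow1$. By Step~1,
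$$
\|v_j\|_{H^s}^2=(\Gamma(2s+1)+o(1))\,c_j^{-2s}(T-t)^{-4s\nu_j}.
$$
The Taylor coefficients of $(1-q)\Phi(q)$ are nonnegative, so $|1-q||\Phi(q)|\leq(1-|q|)\Phi(|q|)$. Also, $\Phi(|\omega_j\omega_k|)^2\leq\Phi(|\omega_j|^2)\Phi(|\omega_k|^2)$ by the Cauchy--Schwarz inequality. Hence
$$
|\langle v_j,v_k\rangle_{H^s}|\leq\frac{1-|\omega_j\omega_k|}{|1-\omega_j\ov\omega_k|}\,\|v_j\|_{H^s}\|v_k\|_{H^s},
$$
and for $j\neq k$ the fraction tends to zero by (ii). Since $w(t)$ stays bounded in $H^s$, we conclude that
\begin{equation}\label{eq:limit}
\lim_{t\nearrow T}\,(T-t)^{4s\nu}\|u(t)\|_{H^s}^2=\Gamma(2s+1)\sum_{j:\,\nu_j=\nu}c_j^{-2s}.
\end{equation}
Together with Step~2, this proves (i).
\end{proof}

\subsection{Proof of Theorem \ref{thm:universal}}
Condition \eqref{eq:R} holds by Proposition \ref{prop:R}. If $M=0$, then $u(t)$ converges in $H^\infty_+(\T)$ by Lemma \ref{lem:fractions}. Solving \eqref{eq:CS} from the limit would extend $u$ beyond $T$, contrary to the assumption. So $M\geq1$, and Proposition \ref{prop:main} applies. \hfill$\qed$

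\section{Existence of finite-time blow-up}

\subsection{A solution in closed form}
Let $0<p<1$ and set
$$
a=\frac{1-p^2}{2p},\qquad b=\frac{1+p^2}{2p},\qquad\theta=\frac ta,\qquad y=x-b\theta,\qquad T=\frac{\pi a}2.
$$
Note that $b^2=1+a^2$. We define
\begin{equation}\label{eq:U}
\boxed{U(t,x)=\sqrt{\frac ab}\;\frac{-a\cos\theta+i(\sin\theta-\sin y)}{b\cos y-\cos\theta+ia(\sin\theta-\sin y)}=:\sqrt{\frac ab}\;\frac FG.}
\end{equation}
The denominator was suggested by the characteristic polynomial computed in \cite[Section~5]{CL}. The verification below follows Matsuno's bilinear method \cite[Proposition~2.1]{Ma}.

\begin{lemma}\label{lem:U}
The function $U$ belongs to $C([0,T);H^\infty_+(\T))$, solves \eqref{eq:CS}, and satisfies \eqref{eq:R}. Its initial value is \eqref{eq:datum} with $\phi=m=0$.
\end{lemma}

\begin{proof}
\textbf{Step 1} (The poles). Put $\zeta=\eu^{iy}=\eu^{-ib\theta}z$. Multiplying $F$ and $G$ by $2p\zeta$, we get $U=P/Q$ with
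\begin{equation}\label{eq:PQ}
\begin{aligned}
P&=p\sqrt{a/b}\,\big(1-2(a\cos\theta-i\sin\theta)\zeta-\zeta^2\big),\\
Q&=1-2p(\cos\theta-ia\sin\theta)\zeta+p^2\zeta^2.
\end{aligned}
\end{equation}
At $t=0$ we have $P=\sqrt{a/b}\,(p-z)(1+pz)$ and $Q=(1-pz)^2$, which gives the initial value. A real zero of $G$ requires $\sin y=\sin\theta$ and $b\cos y=\cos\theta$. Since $b>1$, this forces $\cos\theta=0$. Thus, for $0\leq t<T$, the polynomial $Q(t,\cdot)$ has no zero on $\pt\D$. By continuity from $t=0$, it has none in $\ov\D$. At $t=T$,
\begin{equation}\label{eq:PQT}
P=p\sqrt{a/b}\,(1+i\zeta)^2,\qquad Q=(1+i\zeta)(1-ip^2\zeta).
\end{equation}
This proves the regularity of $U$ and \eqref{eq:R}.

\medskip
\textbf{Step 2} (The nonlinear term). Expanding and using $b^2=1+a^2$, we find
$$
\frac ab\big(|F|^2+|G|^2\big)=2a\big(b-b\sin\theta\sin y-\cos\theta\cos y\big)=-2\,\mathrm{Im}(G_x\ov G).
$$
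Hence $|U|^2=-a/b+2\,\mathrm{Re}(iG_x/G)$. By Step~1, $G_x/G=Q_x/Q-i$ belongs to $H^\infty_+(\T)$. It follows that $D\Pi(|U|^2)=(G_x/G)_x$. After multiplication by $G^2$, equation \eqref{eq:CS} becomes
\begin{equation}\label{eq:bilinear}
(iF_t+F_{xx})G-(iG_t-G_{xx})F-2F_xG_x=0.
\end{equation}

\medskip
\textbf{Step 3} (The equation). Write $F=F_1+F_2$ and $G=G_1+G_2$, where
\begin{align*}
F_1&=-a\cos\theta+i\sin\theta,& F_2&=-i\sin y,\\
G_1&=-\cos\theta+ia\sin\theta,& G_2&=b\cos y-ia\sin y.
\end{align*}
Since $a\pt_t=\pt_\theta-b\pt_y$ and $\pt_x=\pt_y$, we have
$$
a(iF_t+F_{xx})=G_1-G_2,\qquad a(iG_t-G_{xx})=F_1-F_2,
$$
and $F_xG_x=ib\sin y\cos y-a\cos^2y$. So $a$ times the left side of \eqref{eq:bilinear} equals
\[
(G_1^2-F_1^2)-(G_2^2-F_2^2+2aF_xG_x)=(1-a^2)-(1-a^2)=0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:blowup}}
First let $0<p<1$ and $\phi=m=0$. By uniqueness, the solution is $U$. By \eqref{eq:PQT}, the only zero of $Q(T,\cdot)$ on $\pt\D$ is at $\zeta=i$. At this point, \eqref{eq:PQ} and \eqref{eq:PQT} give
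$$
P=\pt_zP=0,\qquad\pt_tP=2ip\sqrt{a/b}\neq0.
$$
So the coefficient $\beta$ in \eqref{eq:bubble} has a simple zero at $T$. Proposition \ref{prop:main} applies with $M=\nu=1$. In particular, $U$ blows up at $T=\pi a/2$.

In general, write $p=|p|\eu^{i\alpha}$ and build $U$ from $|p|$. The potential $D\Pi(|u|^2)$ depends only on $|u|$, and $D\Pi$ commutes with translations. Hence \eqref{eq:CS} is invariant under phase rotations, translations and integer Galilean boosts. The solution with datum \eqref{eq:datum} is therefore
$$
u(t,z)=\eu^{i(\phi+\alpha-m^2t)}z^m\,U\big(t,\eu^{-i(\alpha+2mt)}z\big).
$$
This transformation preserves \eqref{eq:R} and multiplies $\beta$ by an analytic function that does not vanish at $T$. Again $M=\nu=1$. \hfill$\qed$

\end{document}
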